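\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf LONG CHAINS OF $W^{*}$-DERIVED SETS:}
\centerline{\bf A SHORT PROOF OF OSTROVSKII'S THEOREM}
\bigskip

Throughout this note $X$ is a separable Banach space, real or complex,
regarded as a subspace of $X^{**}$. For $\Gamma\subset X^*$, the
{\it $w^*$-derived set} $\Gamma_{(1)}$ consists of the functionals that are
$w^*$-limits of sequences from $\Gamma$. The operation is iterated by putting
$$
\Gamma_{(0)}=\Gamma,\qquad
\Gamma_{(\beta+1)}=(\Gamma_{(\beta)})_{(1)},\qquad
\Gamma_{(\beta)}=\bigcup_{\gamma<\beta}\Gamma_{(\gamma)}
\ \text{ for limit }\beta .
$$
The question of how long this chain can keep growing when $\Gamma$ is a linear
subspace goes back to Mazurkiewicz [1] and Banach [2]. Ostrovskii [3] answered
it for all {\it nonquasireflexive} $X$, that is, for those with
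$\dim X^{**}/X=\infty$. His proof starts from a special basic sequence, whose
existence is a difficult theorem of Davis and Johnson [4]. We prove his result
directly from the definition of nonquasireflexivity, without basic sequences.
The two arguments are compared, and the borrowed ideas are listed, in the
Commentary.

\medskip
{\bf THEOREM} (Ostrovskii [3]). If $X$ is separable and nonquasireflexive and
$\alpha$ is a countable ordinal, then some linear subspace $\Gamma$ of $X^*$
satisfies $\Gamma_{(\alpha)}\ne\Gamma_{(\alpha+1)}=X^*$.

\medskip
Remarks. The proof uses only the Hahn--Banach theorem, the uniform boundedness
principle, the $w^*$-compactness of dual balls, and the $w^*$-metrizability of
balls in $X^*$. The subspace $\Gamma$ obtained is norm closed. We begin with a
classical lemma of Helly.

\medskip
{\bf Lemma 1.} Let $V$ be a Banach space, $\Phi\in V^{**}$, and let
$S\subset V^*$ be finite. There is $v\in V$ such that $\|v\|\le2\|\Phi\|$ and
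$\varphi(v)=\Phi(\varphi)$ for all $\varphi\in S$.

\medskip
Proof. Put $N=\bigcap_{\varphi\in S}\ker\varphi$. The space $V/N$ is
finite-dimensional and its dual is, isometrically, $\operatorname{lin}S$. So on
$\operatorname{lin}S$ the functional $\Phi$ is evaluation at a coset of norm at
most $\|\Phi\|$. Take a representative $v$ of this coset with
$\|v\|\le2\|\Phi\|$. $\square$

\medskip
Proof of the theorem. We arrange the nonnegative integers in a tree with root
$0$. The {\it children} of $t$ are the numbers
$$
t*n=2^t(2n-1),\qquad n=1,2,\dots
$$
Each $s\ge1$ is a child of exactly one number $p(s)$, and $p(s)<s$. The
following lemma, in which no ordinals occur, supplies the equations that will
define $\Gamma$.

\medskip
{\bf Lemma 2.} There are $F_t\in X^{**}$ $(t\ge0)$, and $y_s\in X$,
$u_s\in X^*$ $(s\ge1)$, such that the functionals
\begin{equation}
G_0=F_0,\qquad G_s=F_s-F_{p(s)}+y_s\quad(s\ge1)
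\end{equation}
and the linear subspace
$$
D=\{f\in X^*:\ G_s(f)=0\text{ for all but finitely many }s\}
$$
have the following properties.

1) $\|F_t\|\to0$, and each $F_t$ is a $w^*$-cluster point of
$\{y_{t*n}\}_{n=1}^\infty$.

2) For each $t$ the sequence $\{u_{t*n}\}_{n=1}^\infty$ is $w^*$-null.
Moreover, $G_t(u_{t*n})=1$, and $G_s(u_{t*n})=0$ whenever $s$ is neither $t$
nor a child of $t$.

3) All $u_s$ lie in $D$, and $D_{(1)}=X^*$.

\medskip
We postpone the proof of Lemma 2 and deduce the theorem from it. Give each $t$
a rank $r(t)\in\{-1\}\cup[0,\alpha]$, starting with $r(0)=\alpha$. If
$r(t)\le0$, all children of $t$ get rank $-1$. If $r(t)$ is a successor ordinal
$\gamma+1$, they all get rank $\gamma$. If $r(t)$ is a limit ordinal, let
$\{r(t*n)\}_{n=1}^\infty$ be a sequence of ordinals strictly increasing to
$r(t)$. Then for every ordinal $\beta$:

\smallskip
(a) if $r(t)\le\beta$, every child of $t$ has rank $<\beta$;

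(b) if $r(t)>\beta$, all but finitely many children of $t$ have rank
$\ge\beta$.

\smallskip\noindent
Define
$$
K_\beta=\bigcap_{r(t)\ge\beta}\ker G_t\quad(0\le\beta\le\alpha),
\qquad \Gamma=K_0 .
$$
The spaces $K_\beta$ increase with $\beta$. Only the root has rank $\alpha$, so
$K_\alpha=\ker G_0$. We claim that for $\beta<\alpha$
\begin{gather}
(K_\beta)_{(1)}\subset K_{\beta+1},\\
D\cap K_{\beta+1}\subset(D\cap K_\beta)_{(1)} .
\end{gather}

To prove (2), let $f=w^*\text{-}\lim f_i$ with $f_i\in K_\beta$, and put
$C=\sup_i\|f_i\|<\infty$. Fix $t$ with $r(t)>\beta$. If $s=t*n$ and $n$ is
large, then by (b) we have $G_s(f_i)=0$ for all $i$, that is,
$F_t(f_i)=f_i(y_s)+F_s(f_i)$. Hence
$$
\limsup_{i\to\infty}|F_t(f_i)-F_t(f)|\le|f(y_s)-F_t(f)|+C\|F_s\| .
$$
By 1), the right-hand side has lower limit $0$ as $n\to\infty$. Thus
$F_t(f_i)\to F_t(f)$. If $t\ne0$, then $r(p(t))>\beta$ by (a), so also
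$F_{p(t)}(f_i)\to F_{p(t)}(f)$. Now (1) gives $G_t(f)=\lim_iG_t(f_i)=0$, as
required.

To prove (3), let $f\in D\cap K_{\beta+1}$ and put
$$
f_n=f-\sum_{r(t)=\beta}G_t(f)\,u_{t*n}.
$$
Only finitely many of the coefficients $G_t(f)$ are nonzero. So $f_n\in D$ by
3), and $w^*\text{-}\lim f_n=f$ by 2). Let $r(s)\ge\beta$. By (a), $s$ is not a
child of any $t$ of rank $\beta$, so $G_s(u_{t*n})=\delta_{s,t}$ for all such
$t$. It follows that $G_s(f_n)=G_s(f)-G_s(f)=0$ if $r(s)=\beta$, and
$G_s(f_n)=G_s(f)=0$ if $r(s)>\beta$. Thus $f_n\in D\cap K_\beta$, which proves
(3).

Induction on $\beta$ now gives
\begin{equation}
D\cap K_\beta\subset\Gamma_{(\beta)}\subset K_\beta
\qquad(0\le\beta\le\alpha).
\end{equation}
Indeed, the case $\beta=0$ is trivial, and (2) and (3) give the successor step.
For limit $\beta$, the right inclusion holds because the spaces $K_\gamma$
increase. For the left one, let $f\in D\cap K_\beta$. The finitely many $t$
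with $G_t(f)\ne0$ have ranks below $\beta$, and hence below some ordinal
$\gamma<\beta$. Then $f\in D\cap K_\gamma\subset\Gamma_{(\gamma)}$.

By (4) and 2), $\Gamma_{(\alpha)}\subset\ker G_0\ne X^*$. On the other hand, by
3) any $f\in X^*$ is the $w^*$-limit of a sequence $f_n\in D$, which is
necessarily bounded. By 2), 3) and (4), the functionals
$$
f_n-G_0(f_n)\,u_{0*n}
$$
lie in $D\cap\ker G_0\subset\Gamma_{(\alpha)}$, and they too $w^*$-converge to
$f$. Therefore $\Gamma_{(\alpha+1)}=X^*$. $\square$

\medskip
Proof of Lemma 2. A. {\it Construction.} First choose $E_t\in X^{**}$ and
$\Phi_t\in X^{***}$ $(t\ge0)$ with
$$
\|E_t\|=2^{-t},\qquad \Phi_t|_X=0,\qquad \Phi_t(E_s)=\delta_{s,t}.
$$
This is done by induction on $t$. The space $\bigcap_{s<t}\ker\Phi_s$ has
finite codimension in $X^{**}$, while $X$ does not, so it contains some
$E_t\notin X$ of norm $2^{-t}$. Applying the $\Phi_s$, $s<t$, we see that $E_t$
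is outside the closed subspace $X+\operatorname{lin}\{E_s:s<t\}$. The
Hahn--Banach theorem then gives $\Phi_t$.

Let $\{d_k\}_{k=1}^\infty$ be dense in $X$. Take a countable $w^*$-dense subset
of each ball $\{f\in X^*:\|f\|\le m\}$, $m=1,2,\dots$, and enumerate the union
of these sets as $\{g_k\}_{k=1}^\infty$. As the balls are $w^*$-metrizable,
$\{g_k:k\ge1\}_{(1)}=X^*$.

We now choose $u_1,y_1,u_2,y_2,\dots$ in this order. At step $s$, Lemma 1
applied to $V=X^*$ and $\Phi=\Phi_{p(s)}$ gives $u_s\in X^*$ with
$\|u_s\|\le2\|\Phi_{p(s)}\|$ and
\begin{equation}
u_s(d_k)=u_s(y_k)=0\quad(1\le k<s),\qquad
E_k(u_s)=\delta_{k,p(s)}\quad(0\le k<s).
\end{equation}
Put $H_s=\{g_1,\dots,g_s,u_1,\dots,u_s\}$. Lemma 1 applied to $V=X$ and
$\Phi=E_{p(s)}-E_s$ gives $y_s\in X$ with $\|y_s\|\le4\cdot2^{-p(s)}$ and
\begin{equation}
h(y_s)=E_{p(s)}(h)-E_s(h)\qquad(h\in H_s).
\end{equation}
Finally, let $F_t$ be any $w^*$-cluster point in $X^{**}$ of the bounded
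sequence $\{y_{t*n}\}_{n=1}^\infty$.

B. {\it Verification.} We have $\|F_t\|\le4\cdot2^{-t}$, so 1) holds.

Let $H=\bigcup_sH_s$. Since $\|E_s\|\to0$, (6) shows that
$h(y_{t*n})\to E_t(h)$ for each $h\in H$. Hence $F_t=E_t$ on $H$ for all $t$,
and (6) says precisely that
\begin{equation}
G_s(h)=0\qquad(s\ge1,\ h\in H_s).
\end{equation}
So $D$ contains all $u_k$ and all $g_k$, which gives 3).

For fixed $t$ the sequence $\{u_{t*n}\}_{n=1}^\infty$ is bounded, and by (5) it
eventually vanishes at each $d_k$. It is therefore $w^*$-null. Now let $k=t*n$.
If $s\ge k$, then $G_s(u_k)=0$ by (7). For the other $s$ we use (5) and the
equalities $F_j(u_k)=E_j(u_k)$, and get
$$
G_0(u_k)=\delta_{0,t},\qquad
G_s(u_k)=\delta_{s,t}-\delta_{p(s),t}\quad(1\le s<k).
$$
Since $t<k$, this proves 2). $\square$

\bigskip
REFERENCES

\medskip
1. Mazurkiewicz S. Sur la d\'eriv\'ee faible d'un ensemble de fonctionnelles
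lin\'eaires, Studia Math. 2 (1930), 68--71.

2. Banach S. Th\'eorie des op\'erations lin\'eaires (Warszawa, 1932).

3. Ostrovskii M.I. $w^*$-derived sets of transfinite order of subspaces of dual
Banach spaces, Dokl. Akad. Nauk Ukrain. SSR, Ser. A (1987), no. 10, 9--12;
arXiv:math/9303203.

4. Davis W.J., Johnson W.B. Basic sequences and norming subspaces in
non-quasi-reflexive Banach spaces, Israel J. Math. 14 (1973), 353--367.

\bigskip
\centerline{\bf COMMENTARY}
\medskip

Before [3], chains of arbitrarily large countable length had been found in the
duals of particular spaces by McGehee [5] and Sarason [6]. For general
nonquasireflexive $X$, Davis and Lindenstrauss [7] had found total nonnorming
subspaces, and Godun [8] had found arbitrarily long finite chains. Later
Humphreys and Simpson [9] reproved the case $X=c_0$ by means of well-founded
trees. The survey [10] of 2001 reports that the proof in [3] had not been
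simplified. Silber [11] works through the same construction in detail on the
way to a result on norm-dense derived sets. The proofs of the general theorem
that I know all depend on the construction of Davis and Johnson.

The overall plan above is that of [3]. The subspace is cut out by a tree of
equations in which elements of $X^{**}$ enter with small weights. The equations
at the children of a node make the equation at that node survive a passage to
the limit, and a violated equation is repaired by adding a term of a $w^*$-null
sequence. Trees are implicit in [3] and explicit in [9]. Choosing vectors and
functionals alternately is familiar from the characterizations of reflexivity
by Pt\'ak [12] and James [13]. Davis and Johnson [4] likewise pair $w^*$-null
functionals with elements of $X^{**}$, and imitate the latter on finite sets by
elements of $X$.

The simplification comes from two changes. The first is the form of the
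equations (1). In [3] an equation controls one coordinate with respect to a
basis, and the relevant element of the bidual is a cluster point of sums of
basis vectors. Its continuity is obtained by decomposing functionals along the
basis and using norm compactness. Here the single equation $G_{t*n}(f)=0$
already puts $F_t(f)$ within $\|F_{t*n}\|\,\|f\|$ of $f(y_{t*n})$.

The second change is that finite support with respect to a basis is replaced by
membership in $D$, which is defined by the equations themselves. Condition (6)
puts any prescribed countable set into $D$, so $D_{(1)}=X^*$ holds by
construction. Consequently no basic sequence is needed, and neither is a bound
on $\|u_{t*n}\|$ uniform in $t$. The work is done in $X^*$ itself, so the lemma
of [3] that lifts derived sets from the dual of a subspace is not needed
either. The nested transfinite inductions of [3], with their auxiliary affine
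sets, are replaced by the single induction (4).

\medskip
5. McGehee O.C. A proof of a statement of Banach about the weak$^*$ topology,
Michigan Math. J. 15 (1968), 135--140.

6. Sarason D. A remark on the weak-star topology of $l^\infty$, Studia Math. 30
(1968), 355--359.

7. Davis W.J., Lindenstrauss J. On total nonnorming subspaces, Proc. Amer.
Math. Soc. 31 (1972), 109--111.

8. Godun B.V. Weak$^*$ derived sets of a set of linear functionals, Mat.
Zametki 23 (1978), 607--616 (Russian).

9. Humphreys A.J., Simpson S.G. Separable Banach space theory needs strong set
existence axioms, Trans. Amer. Math. Soc. 348 (1996), 4231--4255.

10. Ostrovskii M.I. Weak$^*$ sequential closures in Banach space theory and
their applications, in: General Topology in Banach Spaces (New York, Nova
Science, 2001), 21--34; arXiv:math/0203139.

11. Silber Z. On subspaces whose weak$^*$ derived sets are proper and norm
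dense, arXiv:2203.00288.

12. Pt\'ak V. Biorthogonal systems and reflexivity of Banach spaces,
Czechoslovak Math. J. 9 (1959), 319--326.

13. James R.C. Weak compactness and reflexivity, Israel J. Math. 2 (1964),
101--119.

\end{document}
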